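# Collapsing groups and monoids without identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Chinese monoids, the plactic monoids and the monoids of tropical matrices have uniformly polynomial growth, and they satisfy nontrivial identities. It is shown that the first property does not imply the second, even for finitely presented monoids with homogeneous relations. For groups, the corresponding problem is a question of Shalev: if every two elements satisfy a semigroup relation of bounded length, must the group satisfy a semigroup identity? The main result answers this in the negative. The counterexample is two-generated and torsion-free.

Mathematics Subject Classification: 20M05, 20M07, 20E10, 20F06, 20F67

**Contents.** Introduction. 1. Two types of relations. 2. A collapsing group without identities. 3. Monoids of uniformly polynomial growth.

## Introduction

A monoid $S$ *satisfies a nontrivial identity* if there are distinct words $u,v$ in the free monoid on two letters such that $u(x,y)=v(x,y)$ for all $x,y\in S$. Identities in more variables reduce to this case. For a group, such an identity is also called a positive law.

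Jaszuńska and Okniński [9] described the minimal primes of the Chinese algebra and deduced that the Chinese monoid embeds in a product $B^d\times\mathbb Z^e$, where $B$ is the bicyclic monoid. It therefore satisfies a nontrivial identity. The same conclusion was later reached for the monoids of tropical matrices [8] and for the plactic monoids of finite rank [11].

Each of these proofs uses a special representation, but the monoids share a simple counting property. We say that $S$ has *uniformly polynomial growth* if for every $k$ there is $d$ such that, for all $n\ge2$, any $k$ elements of $S$ have at most $n^d$ distinct products of length at most $n$. Tropical matrices have this property, because an entry of a product of $n$ matrices is a sum of $n$ of their entries. The Chinese and plactic monoids inherit it through their tropical representations.

Since there are $2^n$ words of length $n$ in two letters, a monoid of uniformly polynomial growth is *collapsing*. This means that there are finitely many pairs $(u_i,v_i)$ of distinct words such that
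$$u_1(x,y)=v_1(x,y)\quad\text{or}\quad\cdots\quad\text{or}\quad u_m(x,y)=v_m(x,y)\qquad\text{for all }x,y\in S. \tag{1}$$
It is natural to ask whether the identities found in [8, 9, 11] exist for this reason alone.

For groups this is a question of Shalev, discussed in [1, 13]: *does every collapsing group satisfy a positive law?* Collapsing groups were introduced by Semple and Shalev [19]. Such disjunctions also occur in the work of Boffa [2], and for algebras in that of Riley [18]. The answer is positive for residually finite groups [19], and for a large class that also contains the soluble groups [13]. Finitely many group relations can be combined into one law by taking commutators, but this uses inverses.

For growth with respect to a single generating set, two results are classical. A finitely generated cancellative monoid of polynomial growth satisfies an identity, by Grigorchuk's extension [7] of Gromov's theorem. Shneerson [20], answering a question of Sapir, showed that cancellativity cannot be omitted. We know of no earlier monoid without identities that is collapsing, or that is finitely presented and of polynomial growth.

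Our main result, Theorem 2.3.2, answers Shalev's question: **there is a two-generated torsion-free collapsing group that satisfies no positive law.** The second result, Theorem 3.3.1, concerns the class of monoids studied in [9]: **there is a finitely presented monoid with homogeneous relations that has uniformly polynomial growth and satisfies no nontrivial identity.** Here a relation is homogeneous if its two sides have equal length. By [7], such a monoid cannot be cancellative.

In Section 1 we introduce two types of positive relations in a hyperbolic group and prove a small cancellation property for them. Their shape is borrowed from the law of Olshanskii and Storozhev [17].

In Section 2 we impose, on all pairs of a given size, the relations of one type, and we repeat this at larger and larger sizes. Two distinct positive words stay distinct for at least one of the two choices, and this lets us refute every identity. The difficulty is to keep the list (1) finite. This needs uniform control of the successive quotients, as in the geometric approach to Burnside groups [5, 6], from which we take the idea of preserving a Margulis-type condition. Because (1) is a disjunction, we may replace an element by a power with bounded exponent. A sparse geometric sequence of sizes then suffices, and we can work in Cayley graphs throughout.

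Section 3 is independent of the first two. It uses repeated shortening of words, in the spirit of recompression [10], and the simulation of machines by semigroup relations, as in [12, 15].

## 1. Two types of relations

### 1.1 Uniform hyperbolic groups

All groups are given with two generators $a,b$. We write $\Gamma$ for the Cayley graph of $G$ and $d$ for its metric. Put $|g|=d(1,g)$ and $\|g\|=\lim|g^k|/k$. An element $g$ *moves* a point $o$ by $d(o,go)$.

Three large numbers $n,A,\Lambda$ will be chosen, in this order, independently of the group. Constants implied by $O(\cdot)$ are absolute. In particular, they do not depend on these three numbers.

Let $G$ be torsion-free and $\delta$-hyperbolic, with $\delta\ge1$. We use the following standard facts [3, 4].

**(H1)** Let $p,q$ be geodesics whose initial points, and whose terminal points, are at distance at most $r$. Then there is $\tau$ with $|\tau|\le r+O(\delta)$ such that $d(p(s),q(s+\tau))=O(\delta)$, except within $r+O(\delta)$ of the ends of $p$. An element moving both ends of a geodesic by at most $r$ moves all its points by $O(r+\delta)$.

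**(H2)** Consider a broken geodesic whose Gromov products at the corners are at most $r$, where $r\ge\delta$, and whose sides are longer than a sufficiently large absolute multiple of $r$. It follows a geodesic, in order, within distance $O(r)$. The distance between two corners is the sum of the lengths of the intervening sides, up to $O(r)$ for each side.

**(H3)** Every $g\ne1$ has $\|g\|>0$ and has an *axis*, that is, a bi-infinite geodesic $\alpha$ joining its fixed points at infinity. It satisfies $d(g\alpha(s),\alpha(s+\|g\|))=O(\delta)$. For any point $o$, the midpoint of $[o,go]$ is moved by at most $\|g\|+O(\delta)$, and
$$d(o,g^2o)\le d(o,go)+\|g\|+O(\delta).$$
If a word $W$ is shortest in its conjugacy class and $|W|/\delta$ is large, then a bi-infinite path labelled by the powers of $W$ is a $|W|$-local geodesic and stays within $O(\delta)$ of an axis.

**(H4)** The centralizer $Z$ of an element $g\neq1$ is infinite cyclic, and $Z\cap tZt^{-1}=1$ for $t\notin Z$. In particular, commutation is transitive on $G\setminus\{1\}$. If $g,h$ do not commute, then $g^k,h^k$ freely generate a free group for large $k$.

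**1.1.1 Definition.** A group is *$\delta$-uniform* if it is torsion-free and $\delta$-hyperbolic, and any two elements that move both ends of some geodesic of length at least $A\delta$ by at most $c\delta$ commute. Here $c$ is the absolute constant fixed in the next proof.

**1.1.2 Lemma.** *Let $G$ be $\delta$-uniform and $r\ge A\delta$. If $g,h$ move both ends of a geodesic $\sigma$ of length at least $100r$ by at most $r$, then they commute.*

*Proof.* By (H1), at distance more than $2r$ from the ends, each of $g,h$ acts on $\sigma$ as a shift by at most $2r$, with error $O(\delta)$. Put $k=[g,h]$. The shifts cancel in $k$, $gkg^{-1}$ and $hkh^{-1}$. So these elements move every point at distance at least $20r$ from the ends by at most $c\delta$, for an absolute constant $c$. Hence they commute with one another. If $k\ne1$, then (H4) puts both $g$ and $h$ in the cyclic centralizer of $k$, a contradiction. ∎

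In a tree these shifts are exact, so the commutator fixes a vertex. Thus the free group is $1$-uniform when $A$ is large.

### 1.2 Relations of types 1 and 2

Put $\mu=10^{-6}$ and $N=10^{10}$. For each *type* $\nu\in\{1,2\}$ choose a sequence of integers $e_k=e_k^\nu$ of period $2N$ such that
$$n\le e_k\le2n\quad(1\le k\le N),\qquad n\le -e_k\le 2n\quad(N<k\le2N),\qquad \sum_{k=1}^{2N}e_k=0.$$
We also require:

**(E)** The $8N$ triples $(e^\nu_{k-1},e^\nu_k,e^\nu_{k+1})$ and $(e^\nu_{k+1},e^\nu_k,e^\nu_{k-1})$ have distinct entries, and no affine map of $\mathbb Q$ takes one of them to another.

This is possible for all large $n$. Choose $e_1,\dots,e_{2N-1}$ within $n/(8N)$ of $\pm3n/2$; then $e_{2N}$ lies in the required range. Condition (E) excludes the zeros of a nonzero polynomial that does not depend on $n$, and these zeros cannot fill a large box of integers.

Let $s_k$ be the sign of $e_k$, and put
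$$R_\nu(v,t)=t^{s_1}v^{e_1}\,t^{s_2}v^{e_2}\cdots t^{s_{2N}}v^{e_{2N}}.$$
The equality $R_\nu(v,t)=1$ is the positive relation
$$t\,v^{e_1}\cdots t\,v^{e_N}=v^{-e_{2N}}\,t\cdots v^{-e_{N+1}}\,t. \tag{2}$$
Each of $v,t$ occurs equally often on the two sides.

Until the end of Part 2.2, $G$ is a $\delta$-uniform group and
$$L=\Lambda\delta,\qquad T=NnL.$$
We take $\Lambda\ge A$ so large that errors $O(\delta)$ are negligible compared with $L$.

**1.2.1 Definition.** A pair $(v,t)$ in $G$ is *admissible* if $vt\ne tv$, $\|v\|\ge L$, and both $v$ and $t$ move some vertex $o$ by at most $3L$.

For such a pair and $R=R_\nu(v,t)$, define $g_k$ for $k\in\mathbb Z$ by $g_1=t$ and $g_{k+1}=g_kv^{e_k}t^{s_{k+1}}$. Then $g_{k+2N}=Rg_k$. Consider the broken geodesic with corners $g_ko$. Its sides have lengths between $(n-3)L$ and $(6n+3)L$.

The element $v_k=g_kvg_k^{-1}$ moves both ends of the side $[g_ko,g_{k+1}o]$ by at most $9L$. So it moves the whole side by $O(L)$. By (H4), $v_k$ and $v_{k+1}$ do not commute. Lemma 1.1.2 therefore bounds the Gromov products at the corners by $O(L)$. For large $n$, (H2) shows that the broken geodesic follows an axis of $R$ within $O(L)$, and that the shortest conjugates of $R$ have length between $T$ and $13T$.

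The elements $R_\nu(v,t)$, with $(v,t)$ admissible, thus form finitely many conjugacy classes. Fix one shortest word for each class, up to inversion. Let $\mathcal R_\nu$ consist of the cyclic shifts of these words and of their inverses.

A *line of type $\nu$* is a bi-infinite path $\ell$ labelled by the powers of a word $W\in\mathcal R_\nu$, with its direction ignored. Its *period* is $|\ell|=|W|$. Some element $R=R_\nu(v,t)$ translates $\ell$ by one period, and $\ell$ stays within $O(L)$ of the corresponding broken geodesic.

Put $\varepsilon=c_1\delta$, where $c_1$ is a sufficiently large absolute constant. A *contact* between two paths, each a geodesic or a line, is a pair of subpaths whose ends are at distance at most $\varepsilon$ in pairs. Its length is measured on the line, if there is one. By (H1), two subpaths whose ends are at distance at most $r$ in pairs form a contact after removing at most $2r+O(\delta)$ from each end. We use this trimming without further comment.

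**1.2.2 Proposition.** *Two lines having a contact of length at least $\mu T/2$ are of the same type and coincide. The stabilizer of a line is generated by the element that translates it by one period.*

*Proof.* Let the lines come from $R=R_\nu(v,t)$ and $R'=R_{\nu'}(v',t')$. Primes refer to the second pair. We prove that
$$\nu'=\nu,\quad\text{and }(v',t')\text{ is conjugate to }(v,t)\text{ by a power of }R. \tag{3}$$

Both broken geodesics follow one geodesic of length $4000nL$ within $O(L)$. Their corners give two subdivisions of it into intervals of lengths between $nL/2$ and $7nL$. Call two intervals, one from each subdivision, *partners* if they share a segment of length $nL/10$. For large $n$, the elements $v_k,v'_l$ attached to partners commute by Lemma 1.1.2.

Every interval away from the ends has a partner. If it had two, it would have two consecutive ones, and then two consecutive elements $v'_l,v'_{l+1}$, or $v_k,v_{k+1}$, would commute by (H4). So partnership is a monotone bijection between runs of several hundred intervals. Choose five consecutive pairs of partners, starting with $(k,l)$, away from the sign changes of both sequences.

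Put $h_i=g_{k+i}$, $\alpha_i=e_{k+i}$ and $\tau=t^{s_k}$. If the two broken geodesics run in the same direction, put $h_i'=g'_{l+i}$, $\beta_i=e'_{l+i}$ and $\tau'=t'^{\,s'_l}$. Otherwise put $h'_i=g'_{l-i}v'^{\,e'_{l-i}}$, $\beta_i=-e'_{l-i}$ and $\tau'=t'^{\,-s'_l}$. In both cases
$$h_{i+1}=h_iv^{\alpha_i}\tau,\qquad h'_{i+1}=h'_iv'^{\,\beta_i}\tau'\qquad(0\le i\le3).$$

Let $Z=\langle z\rangle$ be the centralizer of $v$, and write $v=z^f$. Each $d_i=h_i^{-1}h_i'$, $0\le i\le4$, conjugates $v'$ into $Z$. Write $d_0v'd_0^{-1}=z^{f'}$. By (H4), $d_i=z^{m_i}d_0$ for some integers $m_i$. The two recurrences give
$$d_0\tau'd_0^{-1}=z^{\,f\alpha_i-f'\beta_i-m_i}\;\tau\;z^{m_{i+1}}\qquad(0\le i\le3). \tag{4}$$
Since $\tau\notin Z$, an element $z^j\tau z^m$ determines $j$ and $m$. Hence $m_1=\dots=m_4$, and $f\alpha_i-f'\beta_i$ has the same value for $i=1,2,3$.

By (E), the types are equal, the directions agree, and $k\equiv l\pmod{2N}$. So $\alpha_i=\beta_i$, and $f=f'$ because $\alpha_1\neq\alpha_2$. Now (4), with $i=1$, shows that $d_1$ conjugates $(v',t')$ to $(v,t)$. Thus $g_j'=d_1^{-1}g_jd_1$ for all $j$. Substituting this in $d_1=g_{k+1}^{-1}g'_{l+1}$ gives $d_1=g_{l+1}g_{k+1}^{-1}\in\langle R\rangle$. This proves (3), and so $R'=R$.

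Let $g$ commute with $R$, and apply (3) to $(gvg^{-1},gtg^{-1})$. Some element $R^jg$ then centralizes both $v$ and $t$, so it is trivial. Hence the centralizer of $R$ is $\langle R\rangle$. Two lines belonging to $R$ differ by an element of this centralizer, because one word was chosen for each class. The stabilizer of the line normalizes $\langle R\rangle$, so it also lies in this centralizer. Both assertions follow. ∎

## 2. A collapsing group without identities

In Parts 2.1 and 2.2 we fix a type $\nu$ and study $\bar G=G/\langle\!\langle\mathcal R_\nu\rangle\!\rangle$, with Cayley graph $\bar\Gamma$. All lines there are of type $\nu$. The construction is iterated in Part 2.3.

### 2.1 Geodesics in the quotient

We recall a result of Olshanskii, Osin and Sapir. Let $\mathcal R$ be a symmetrized set of words. An initial subword $U$ of $W\in\mathcal R$ is an *$\varepsilon$-piece* if some $W'\in\mathcal R$ has an initial subword equal in $G$ to $YUZ$, where $|Y|,|Z|\le\varepsilon$ and $YWY^{-1}\ne W'$ in $G$. Condition $C(\varepsilon,\mu,\rho)$ requires every $W\in\mathcal R$ to be geodesic, to have length at least $\rho$, and to have all its $\varepsilon$-pieces shorter than $\mu|W|$.

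Van Kampen diagrams are taken over $\mathcal R$ together with the relations of $G$. By a *cell* we mean an $\mathcal R$-cell. A diagram is minimal if it has the least number of cells for its boundary label. An *$\varepsilon$-contiguity subdiagram* contains no cells and is bounded by an arc of a cell, an arc of the boundary, and two paths of length at most $\varepsilon$.

**2.1.1 Theorem** ([16, Lemma 4.6]). *Let $G$ be $\delta$-hyperbolic. Let a finite symmetrized set $\mathcal R$ satisfy $C(\varepsilon,\mu,\rho)$, where $\varepsilon>2\delta$, $\mu\le0.01$ and $\rho>10^6\varepsilon/\mu$.*

*(a) Suppose that a minimal disc diagram has a cell, and that its boundary consists of at most $12$ sides whose labels are geodesic in $G$. Then some cell has disjoint $\varepsilon$-contiguity subdiagrams to the sides, at most one to each side, that cover more than $1-23\mu$ of its perimeter.*

*(b) The quotient $G/\langle\!\langle\mathcal R\rangle\!\rangle$ is hyperbolic with constant at most $4\max_{W\in\mathcal R}|W|$.*

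The set $\mathcal R_\nu$ satisfies $C(\varepsilon,\mu,T)$. Indeed, a piece of length at least $\mu T$ gives a contact between the lines of $YWY^{-1}$ and $W'$, traversed in the same direction. Proposition 1.2.2 then gives $YWY^{-1}=W'$. So $\bar G$ is $\bar\delta$-hyperbolic, where
$$\bar\delta=52T.$$

A *circle* is an orbit of a line under the kernel of $G\to\bar G$. We picture it as the image of the line in $\bar\Gamma$. By Proposition 1.2.2, $\bar G$ acts freely on the set of circles. A path in $\bar\Gamma$ has a contact with a circle if a lift of it has a contact with a line in that orbit. Every contiguity subdiagram gives a contact. Going the other way round the circle shows that
$$\text{a contact of a geodesic of }\bar\Gamma\text{ with a circle of period }P\text{ has length at most }P/2+2\varepsilon. \tag{5}$$

Put $\kappa=10^{-3}T$. The gaps between the contacts in Theorem 2.1.1(a) have total length less than $\kappa-2\varepsilon$. We call a polygon in $\bar\Gamma$ *empty* if it lifts to a closed polygon in $\Gamma$. A *rung* is a path joining two given geodesics.

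**2.1.2 Lemma.** *Let $p,q$ be geodesics of $\bar\Gamma$ whose initial points and terminal points are joined by rungs $f,f'$ of length at most $\kappa$. Then there are decompositions*
$$p=p_0\,c_1\,p_1\cdots c_m\,p_m,\qquad q=q_0\,c_1'\,q_1\cdots c_m'\,q_m$$
*with the following properties. The paths $c_i,c_i'$ have contacts of length at least $0.49T$ with a common cell. Their corresponding ends are joined by rungs of length at most $3\kappa$, running along this cell. The quadrilaterals bounded by $p_i$, $q_i$ and the rungs are empty.*

*Proof.* We use induction on the number of cells in a minimal diagram. We may assume that $f,f'$ lift to geodesics. If there are no cells, take $m=0$.

Otherwise take the cell given by Theorem 2.1.1. Its contacts with $f$ and $f'$ have length at most $\kappa+2\varepsilon$. By (5), it has contacts of length at least $0.49T$ with both $p$ and $q$. The arc between these contacts on the side of $f$ gives a rung.

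If the cell has no contact with $f$, this rung has length at most $\kappa$, and induction applies to the quadrilateral it cuts off. If the cell has a contact with $f$, the rung has length at most $3\kappa$ and that quadrilateral has perimeter at most $8\kappa$. It is then empty by Theorem 2.1.1. The side of $f'$ is treated in the same way. ∎

**2.1.3 Lemma.** *Let $p,q$ be geodesics of $\bar\Gamma$ and let $C\ge1$. If $p$ has length at least $50CT$ and lies within $CT$ of $q$, then some vertex of $p$ lies within $\kappa$ of $q$.*

*Proof.* Put $D(s)=d(p(s),q)$, and suppose that $D(s)>\kappa$ for all integer parameters $s$. Let $x$ minimize $D(s)+s/10$, and let $y$ minimize $D(s)-s/10$. Then $x\le10CT$ and $y\ge|p|-10CT$. Join $p(x)$ and $p(y)$ to $q$ by shortest paths $f,f'$. The resulting quadrilateral is not empty, by (H1) in $\Gamma$. Take the cell given by Theorem 2.1.1.

The paths $f,f'$ are too far apart for the cell to have contacts with both. Hence it cannot have contacts with both $p$ and $q$, since one of the arcs between them would give a rung of length at most $\kappa$. By (5) and symmetry, we may assume that it has exactly two contacts, one with $f$ and one with $p$ or $q$. Each has length at least $0.49T$.

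Let $\alpha,\beta$ be the ends of the contact on $f$, with $\alpha$ nearer to $p$. Both lie within $\kappa$ of the other side touched by the cell. That side is not $q$, because $d(\alpha,q)\ge d(\alpha,\beta)>\kappa$. So $\beta$ lies within $\kappa$ of some $p(x')$. Put $h=d(p(x),\beta)\ge0.48T$. Then $D(x')\le D(x)-h+\kappa$ and $x'\le x+h+\kappa$. This contradicts the choice of $x$. ∎

A geodesic of $\Gamma$ is *light* if each of its contacts with a line $\ell$ has length at most $0.6|\ell|$.

**2.1.4 Lemma.** *The length of a light geodesic is at most twice the distance between the images of its ends in $\bar\Gamma$. In particular, if $g\in G$ has a light axis, then $\|\bar g\|\ge\|g\|/2$.*

*Proof.* We use induction on the length of the light geodesic $q$. Let $p$ be a geodesic of $\bar\Gamma$ joining the images of its ends. If the bigon is empty, then $|p|=|q|$.

Otherwise a cell of perimeter $P$ gives decompositions $q=q_1q_2q_3$ and $p=p_1p_2p_3$. The corresponding ends of $p_2,q_2$ are within $\kappa$ in $\bar\Gamma$, and $|q_2|\le0.61P$, $|p_2|\ge0.39P$. By induction,
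$$|q|\le2(|p_1|+\kappa)+0.61P+2(|p_3|+\kappa)\le2|p|.\qquad∎$$

**2.1.5 Lemma.** *Let $1\ne g\in G$. Suppose that $\|g\|\le T/2$, or that $g$ is a shortest element whose image is conjugate to $\bar g$. Then $\|\bar g\|\ge\|g\|/2>0$. Consequently $\bar G$ is torsion-free, and every $x\in\bar G$ moves some vertex by at most $2\|x\|+O(\delta)$.*

*Proof.* Suppose that an axis of $g$ has a contact longer than $0.6|\ell|$ with a line $\ell$.

If $\|g\|\le0.55|\ell|$, then $\ell$ and $g\ell$ have a contact of length at least $0.04T$, by (H3). Proposition 1.2.2 shows that $g$ translates $\ell$ by a nonzero number of periods. Then $\|g\|\ge|\ell|-O(\delta)$, a contradiction.

If $\|g\|>0.55|\ell|$, the second hypothesis holds. Every cyclic shift of a shortest word for $g$ is then geodesic in $\bar G$. The periodic path of this word stays within $O(\delta)$ of the axis. So a subpath of length at most $|g|$ has a contact of length at least $0.54|\ell|$ with $\ell$, contrary to (5).

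Thus the axis is light, and Lemma 2.1.4 applies. For the last two assertions, take a shortest $g$ whose image is conjugate to $x$. Then $|g|\le\|g\|+O(\delta)$ by (H3). ∎

### 2.2 Uniformity of the quotient

**2.2.1 Proposition.** *If $A$ is sufficiently large, then $\bar G$ is $\bar\delta$-uniform.*

*Proof.* Let $g_1,g_2\in\bar G$ move both ends of a geodesic $\sigma$ of length at least $A\bar\delta$ by at most $c\bar\delta$. They move all points of $\sigma$ by $O(T)$. Divide $\sigma$ into five equal parts.

*Case 1: the union of the three middle parts has no contact of length at least $0.4T$ with a circle.*

Let $g$ be $g_1$ or $g_2$. Lemma 2.1.3 gives rungs of length at most $\kappa$ from the second and fourth parts of $\sigma$ to $g\sigma$. By Lemma 2.1.2, the quadrilateral between them is empty.

Fix a lift $\tilde\sigma$ of $\sigma$. In the lifted quadrilateral, the side opposite to $\tilde\sigma$ lies on $\tilde g\tilde\sigma$ for some lift $\tilde g$ of $g$. So each point $z$ of the middle part of $\tilde\sigma$ is within $\kappa+O(\delta)$ of a point $\tilde gz'$, with $z'\in\tilde\sigma$. The images of $z,z'$ are at distance $O(T)$. Since $\sigma$ is geodesic, $d(z,z')=O(T)$ as well.

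Thus $\tilde g_1$ and $\tilde g_2$ move the middle part of $\tilde\sigma$ by $O(T)$. Its length is at least $10AT$, and $T\ge A\delta$. For large $A$ they commute by Lemma 1.1.2.

*Case 2: the union of the three middle parts has a contact of length at least $0.4T$ with a circle $\mathcal C$.*

Let $m$ be an absolute constant, specified below, and let $h=g_1^ig_2^j$ with $0\le i,j<m$. Then $h$ moves every point of $\sigma$ by $O(mT)$. If $A$ is large compared with $m$, Lemma 2.1.3 gives rungs of length at most $\kappa$ from the first and last parts of $h\sigma$ to $\sigma$. Apply Lemma 2.1.2 between these rungs, with $p\subseteq h\sigma$ and $q\subseteq\sigma$.

Consider the contact of $h\sigma$ with $h\mathcal C$. If it shares a segment of length $0.01T$ with some $c_i$, then $h\mathcal C$ is the circle of that cell, by Proposition 1.2.2. Otherwise a segment of it of length $0.37T$ lies in a single $p_i$, and (H1) transfers it across the empty quadrilateral. In both cases $\sigma$ has a contact of length at least $0.3T$ with $h\mathcal C$. This contact lies within $O(mT)$ of the original contact with $\mathcal C$.

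By Proposition 1.2.2, such contacts with distinct circles start at least $0.2T$ apart on $\sigma$. So there are only $O(m)$ circles $h\mathcal C$. The action on circles is free, so there are only $O(m)$ elements $h$. If $g_1,g_2$ did not commute, these $m^2$ elements would be distinct, by (H4) in $\bar G$. This is impossible for a sufficiently large absolute $m$. ∎

For $\lambda$ comparable with $\bar\delta$ or larger, the next statement is a familiar consequence of hyperbolicity. We need it down to the much smaller scale $\delta$.

**2.2.2 Proposition.** *There is an absolute constant $C_1$ with the following property. If $\lambda\ge C_1\delta$ and $x,y\in\bar G$ satisfy $\|x\|,\|y\|,\|xy\|\le\lambda$, then both $x$ and $y$ move some vertex by at most $C_1\lambda$.*

*Proof.* Let $\eta>0$ be a small absolute constant. If $\lambda\le\eta T$, put $r=5\lambda$. Otherwise let $r$ be $5\lambda$ plus a large absolute multiple of $\bar\delta$. In both cases $r=O(\lambda)$.

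Let $F_x,F_y$ be the sets of vertices moved by at most $r$ by $x$ and by $y$, respectively. They are nonempty by Lemma 2.1.5. Choose $o\in F_x$ and $o'\in F_y$ at the least possible distance $D$. It suffices to show that $D=O(r)$. Suppose that $D/r$ is large.

*Case 1: $\lambda>\eta T$.* By (H3) in $\bar\Gamma$, a vertex nearest to the midpoint of $[o',xo']$ lies in $F_x$. Hence $d(o',xo')\ge2D-2$. Similarly $d(o,yo)\ge2D-2$. Put $g=xy$ and consider the broken geodesic with corners
$$\dots,\ o',\ o,\ go',\ go,\ g^2o',\ \dots$$
Its sides have length $D+O(r)$. Both $d(o',go')$ and $d(o,go)$ are at least $2D-O(r)$, so the Gromov products at the corners are $O(r)$. By (H2), $\|g\|\ge D>\lambda$, a contradiction.

*Case 2: $\lambda\le\eta T$.* Lift $[o',o]$ to a geodesic $\sigma$ of $\Gamma$, keeping the names of its ends. Choose lifts $\tilde x,\tilde y$ that move $o,o'$, respectively, by at most $r$. Lemma 2.1.5 gives $\|\tilde x\|,\|\tilde y\|\le2\lambda$.

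By (H3) in $\Gamma$, the element $\tilde x$ moves a vertex nearest to the midpoint of $[o',\tilde xo']$ by at most $2\lambda+O(\delta)\le r$. The image of this vertex lies in $F_x$. The same holds for $\tilde y$, so the computation of Case 1 is valid in $\Gamma$. It gives $D\le\|\tilde g\|\le2D+2r$, where $\tilde g=\tilde x\tilde y$. We obtain a contradiction once we know that $\|xy\|\ge\|\tilde g\|/2$.

If $D\le T/5$, this follows from Lemma 2.1.5. If $D>T/5$, we show that an axis of $\tilde g$ is light. Within $O(r)$, it follows the segments
$$\dots,\ \sigma,\ \tilde x\sigma,\ \tilde g\sigma,\ \tilde g\tilde x\sigma,\ \dots$$
in alternating directions. We choose $\eta$ so small that the errors $O(r)$ are below $\kappa$. At each corner, one adjacent segment is taken to the other by a conjugate $z$ of $\tilde x$ or $\tilde y$, which moves the corner by $O(r)$.

Suppose that the axis has a contact longer than $0.6|\ell|$ with a line $\ell$. By (5), the contact runs along a single segment for at most $0.51|\ell|$. The segments are longer than $T/5$. So at some corner the line $\ell$ follows both adjacent segments for at least $0.04T$. Then $\ell$ and $z\ell$ have a contact of length at least $0.01T$, and $z$ stabilizes $\ell$. Since $\|z\|\le r$, Proposition 1.2.2 gives $z=1$. Then $x=1$ or $y=1$, so $D=0$, a contradiction. Hence the axis is light, and Lemma 2.1.4 completes the proof. ∎

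### 2.3 The limit group

Suppose that $a,b\mapsto1$ defines a homomorphism $G\to\mathbb Z$. By (2), it factors through the quotients of both types. Therefore positive words in $a,b$ are geodesic in all three groups.

**2.3.1 Lemma.** *Under this assumption, two positive words that are distinct in $G$ remain distinct in the quotient of at least one type.*

*Proof.* Let $p,q$ be the geodesics of $\Gamma$ that start at $1$ and are labelled by the two words. Let $\gamma$ be the Gromov product of their ends with respect to $1$. Then
$$d(p(s),q(s'))=|s-s'|+2\max\{0,\min(s,s')-\gamma\}+O(\delta). \tag{6}$$

Suppose that the words become equal in the quotient of type $\nu$. Apply Lemma 2.1.2 with trivial $f,f'$. There is at least one cell, since the words differ in $G$. The quadrilateral before the first cell is empty. So this cell lifts to a line $\ell_\nu$ of type $\nu$ having contacts of length at least $0.49T$ with both $p$ and $q$.

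These contacts start at points $p(s),q(s')$ at distance at most $3\kappa$. They run in opposite directions along a subpath of $\ell_\nu$ of length at most one period, which is geodesic. Hence
$$d\bigl(p(s+0.4T),\,q(s'+0.4T)\bigr)\ge0.8T-O(\delta).$$
Applying (6) to both pairs of points gives $|s-\gamma|\le5\kappa$. Thus $\ell_\nu$ follows $p$ on the interval $[\gamma+5\kappa,\gamma+0.48T]$.

This interval does not depend on $\nu$. If the words became equal in both quotients, two lines of different types would have a contact of length at least $0.4T$. This contradicts Proposition 1.2.2. ∎

We can now prove the main result.

**2.3.2 Theorem.** *There is a torsion-free collapsing group $H=\langle a,b\rangle$ in which the submonoid generated by $a,b$ satisfies no nontrivial identity.*

*Proof.* Let $G_0$ be free on $a,b$, and put $\delta_0=1$. Given the $\delta_i$-uniform group $G_i$, put
$$L_i=\Lambda\delta_i,\qquad T_i=NnL_i,\qquad\delta_{i+1}=52T_i.$$
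Choose a type $\nu_i$, and let $G_{i+1}$ be the corresponding quotient of $G_i$. It is $\delta_{i+1}$-uniform by Proposition 2.2.1. Note that $L_{i+1}=\theta L_i$, where $\theta=52Nn\Lambda$.

Let $H$ be the direct limit. It is torsion-free, and it maps to $\mathbb Z$ by $a,b\mapsto1$. By Lemma 2.1.5, a nontrivial element of $G_i$ of length at most $T_i/2$ remains nontrivial in $H$. In particular, $ab\ne ba$ in every $G_i$.

*The group $H$ is collapsing for every choice of the types.* Let $x,y\in H$ not commute. Conjugate the pair so that $s=\max(|x|,|y|)$ is as small as possible. Represent $x,y$ by shortest words, and regard these as elements of each $G_i$. In no $G_i$ do both of them move a vertex by less than $s$.

Let $i$ be least with $s\le L_i/10$. We claim that some $w\in\{x,y,xy\}$ satisfies
$$\|w\|\ge\frac{L_i}{20C_1\theta}\quad\text{in }G_i.$$
For $i=0$ take $w=x$, since $\|x\|\ge1$. For $i>0$ we have $s>L_{i-1}/10$. So $\lambda=s/(2C_1)$ is at least $C_1\delta_{i-1}$, provided $\Lambda\ge20C_1^2$. Proposition 2.2.2, applied to $G_{i-1}\to G_i$, gives $\|w\|>\lambda$ for one of the three elements. This proves the claim.

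Let $p$ be the least power of $2$ with $p\|w\|\ge L_i$. Then $p\le40C_1\theta$. Since $\|w\|\le2s<L_i$, we also have $p\|w\|<2L_i$. Repeated use of (H3) gives
$$|w^p|\le|w|+p\|w\|+O(\delta_i\log p)\le3L_i,$$
because $\log(40C_1\theta)$ is negligible compared with $\Lambda$ when $\Lambda$ is large.

Put $t=x$ if $w=y$, and $t=y$ otherwise. By (H4), $w^p$ and $t$ do not commute. So $(w^p,t)$ is admissible in $G_i$, and relation (2) of type $\nu_i$ holds for this pair in $H$. As words in $x,y$, its two sides begin with different letters. There are finitely many possibilities for $(w,p,\nu_i)$. These relations, together with $xy=yx$, form a list (1).

*The types can be chosen so that every identity fails.* An identity whose sides have different lengths fails at $(a,b)$, because of the map to $\mathbb Z$. Enumerate the pairs $(u,v)$ of distinct positive words of equal length, and treat them in turn.

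Suppose that $G_i$ has been constructed when $(u,v)$ is reached. By (H4), the words $U=u(a^k,b^k)$ and $V=v(a^k,b^k)$ are distinct in $G_i$ for large $k$. By Lemma 2.3.1 we can choose $\nu_i,\nu_{i+1},\dots$ so that they stay distinct. We do so until we reach an index $j>i$ with $|U|+|V|\le T_j/2$. Then $U\ne V$ in $H$, whatever the later choices are, and we pass to the next pair. ∎

**2.3.3 Corollary.** *There is a two-generated cancellative monoid, defined by homogeneous relations, that is collapsing and satisfies no nontrivial identity. No ultrapower of $H$ contains a free subsemigroup of rank two, but the Cartesian power $H^{\mathbb N}$ does.*

*Proof.* Take the submonoid of $H$ generated by $a,b$. Its relations preserve length. Condition (1) is a first-order sentence, so it holds in every ultrapower of $H$. If $(x_i,y_i)$ runs through all pairs in $H$, then the sequences $(x_i)$ and $(y_i)$ generate a free subsemigroup of $H^{\mathbb N}$. ∎

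## 3. Monoids of uniformly polynomial growth

In Part 3.1 we separate any two words in a monoid whose growth is bounded independently of the words. In Part 3.2 a machine multiplies elements of these monoids, and in Part 3.3 it is turned into a finite presentation. The notation of the previous sections is no longer in force.

### 3.1 Separating words

A *pattern* is a word $\pi=xy^j$ with $\{x,y\}=\{a,b\}$ and $j\ge1$. For $w\in\{a,b\}^*$, let $\varphi_\pi(w)$ be the word formed by the letters that immediately follow the occurrences of $\pi$ in $w$. These occurrences cannot overlap, so $|\varphi_\pi(w)|\le|w|/|\pi|$.

The *left border* of $w$ with respect to $\pi$ is the shortest prefix that contains both letters or has length $|\pi|$. If there is no such prefix, it is $w$ itself. The *right border* is defined symmetrically. Each border takes fewer than $4|\pi|\le|\pi|^3$ values.

The borders of $w$ and $w'$ determine those of $ww'$. Moreover,
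$$\varphi_\pi(ww')=\varphi_\pi(w)\,c\,\varphi_\pi(w'),\qquad|c|\le1, \tag{7}$$
where $c$ is determined by the right border of $w$ and the left border of $w'$. Indeed, at most one occurrence of $\pi$ followed by a letter crosses the junction, and it lies inside these two borders.

Let $\omega=(\pi_0,\dots,\pi_{m-1})$ be a sequence of patterns. Put $w^{(0)}=w$ and $w^{(j+1)}=\varphi_{\pi_j}(w^{(j)})$. The borders of $w^{(j)}$ with respect to $\pi_j$ are called the borders of $w$ *at level $j$*. Two words are *equivalent* if they have equal length and equal borders at every level $j<m$.

Induction using (7) gives
$$(ww')^{(j)}=w^{(j)}\,c_j\,w'^{(j)},\qquad|c_j|\le4, \tag{8}$$
where $c_j$ depends only on the classes of $w$ and $w'$. The bound follows from $|c_{j+1}|\le|c_j|/2+2$. So the equivalence is a congruence. Let $S_\omega$ be the quotient monoid.

**3.1.1 Lemma.** *Any two distinct words of equal length are distinct in some $S_\omega$.*

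*Proof.* The words begin with $pa$ and $pb$, for some word $p$. If $p$ contains both letters, it ends with a pattern $\pi$. The images under $\varphi_\pi$ then begin with $\varphi_\pi(p)a$ and $\varphi_\pi(p)b$, and $\varphi_\pi(p)$ is shorter than $p$. Repeat this until $p$ is a power of one letter. The left borders with respect to any pattern longer than $p$ are then different. ∎

**3.1.2 Proposition.** *For $n\ge2$, any $k$ elements of $S_\omega$ have at most $n^{O(k^2)}$ products of length at most $n$. The implied constant does not depend on $\omega$.*

*Proof.* Fix words $x_1,\dots,x_k$, and let $w$ be a product of at most $n$ of them. Its length takes $n^{O(k)}$ values. We count the possible sequences of left borders of $w$. The argument for right borders is the same.

By (8), $w^{(j)}$ is the product of the corresponding words $x_i^{(j)}$, with words of length at most $4$ inserted between them. Its left border is determined by its first letter, the length of its initial run of that letter, and whether this run is the whole word. The run consists of at most $n$ whole words $x_i^{(j)}$, at most $4n$ inserted letters, and possibly the initial run of one more $x_i^{(j)}$. So at any single level there are $n^{O(k)}$ possible borders.

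Call a level $j$ *special* if, for some $i$, the word $x_i^{(j)}$ is nonempty and $x_i^{(j+1)}$ is empty. There are at most $k$ special levels. The other levels form at most $k+1$ intervals. It suffices to show that each interval contributes a factor $n^{O(k)}$.

Throughout such an interval, each $x_i^{(j)}$ is either always empty or always contains both letters. Let $x_i$ be the first factor of $w$ of the second kind, and write $w^{(j)}=p_jx_i^{(j)}\cdots$. If there is no such factor, put $p_j=w^{(j)}$. The word $p_j$ and the index $i$ determine the left border at level $j$. By (7) they also determine $p_{j+1}$, and
$$|p_{j+1}|\le|p_j|/|\pi_j|+1.$$
At the first level $j_0$ of the interval, $|p_{j_0}|\le4n$.

Let $j_1$ be the first level of the interval with $|\pi_{j_0}|\cdots|\pi_{j_1}|>n$. The levels before $j_1$, or all levels if there is no such $j_1$, contribute at most $\prod|\pi_j|^3\le n^3$ possibilities. Level $j_1$ contributes $n^{O(k)}$. Finally $|p_{j_1+1}|\le6$, so all later levels of the interval together contribute $O(k)$. ∎

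### 3.2 A machine for multiplication

List the pairs $(u_h,v_h)$ of distinct words of equal length, and let $\omega_h$ be given by Lemma 3.1.1. Let $\Pi_h$ be the set of elements of $S_{\omega_h}$ of length between $1$ and $|u_h|$. The disjoint union of the sets $\Pi_h$ and $\{0\}$ is a semigroup $\Pi$. Products are taken in $S_{\omega_h}$, and they are $0$ if they are too long or involve different indices $h$.

List the nonzero elements of $\Pi$ by increasing $h$, and within each $\Pi_h$ by decreasing length. Give the $j$-th element the *code* $2^{2^j}$. Then
$$\text{a nonzero product has a smaller code than each of its factors.} \tag{9}$$
With the evident lexicographic choices, the multiplication of codes is primitive recursive.

Our machine has $2r$ counters holding tokens, which form a left and a right group of $r$ counters. Each group has an *input* counter, and its last counter is its *reservoir*. The states include *start*, *stop* and *error*. Every state $q$ other than the last two has one instruction:

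> if counter $i$ is empty, go to $q_0$; otherwise move one token from counter $i$ to an adjacent counter $j$ and go to $q_1$.

A transfer between arbitrary counters is a chain of such instructions, with *error* if an intermediate step finds no token. A counter is increased by taking a token from a reservoir, with *error* if the reservoir is empty. It is decreased by returning a token.

We use only loops that repeat until a given counter is empty, and in which every pass decreases that counter. Such programs compute all primitive recursive functions, in primitive recursive time [14]. By induction on the nesting of loops, they halt from every state and for all contents of the counters.

The two inputs and one further *output* counter each have a spare counter. They are read by moving their tokens to the spare counter and back, so reading preserves the total of the two. The program has four stages, and $r$ is taken large enough for it.

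1. Check that only the inputs and reservoirs are nonempty. Run the test described below on each input, using the reservoir of its own group.
2. Combine the reservoirs. Check that the inputs are codes with a nonzero product, and put the code of the product in the output.
3. Clear the work counters and empty the spare counters into their partners. Repeat the check and the computation of stage 2, and check that the result equals the output, which is only read.
4. By emptying whole counters into others, put the output in the left input and all other tokens in the left reservoir. Stop.

A failed check leads to *error*.

Let $g$ be a primitive recursive function such that stages 2 and 3 need at most $g(c)$ reservoir tokens when both inputs are at most $c$. On input $c$, the test of stage 1 computes and then clears $g(0),g(1),\dots,g(c)$, in this order. Let $f(c)$ be the number of reservoir tokens that the test needs. Then $f$ is nondecreasing and $f\ge g$.

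A *tape* is a word $e_0z_1^{n_1}e_1\cdots z_r^{n_r}e_r$. It records the contents $n_1,\dots,n_r$ of one group. It is *valid* if its input is a code $c$, its reservoir has at least $f(c)$ tokens, and its other counters are empty. A valid tape is determined by its length and its element of $\Pi$.

Let $\Omega$ consist of all tapes and $0$. The product of two valid tapes with elements $\pi,\pi'$, where $\pi\pi'\ne0$, is the valid tape with element $\pi\pi'$ whose length is the sum of their lengths. This tape exists by (9) and the monotonicity of $f$. All other products are $0$. Then $\Omega$ is a semigroup.

Run the machine from an arbitrary state and pair of tapes. If it reaches *stop* with the right group empty, its *value* is the left tape with $r+2$ extra tokens in the reservoir. Otherwise its value is $0$. In Part 3.3 each tape carries one additional letter, a head, and we include this letter in its length. Then the value from the state *start* is the product of the two tapes in $\Omega$.

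**3.2.1 Lemma.** *Suppose that the value from some state and pair of tapes is valid. Then its element is a product of one or two elements of $\Pi$ whose codes differ by at most $1$ from sums of the initial contents of some counters.*

*Proof.* Completing the current transfer changes any sum of counters by at most $1$. If the machine is then in stage 1 or 2, it will run stage 3 in full. The element is therefore the product of the two inputs, each taken together with its spare counter. If the machine is in stage 3, the total of the output and its spare counter does not change before stage 4. Stage 4 only empties counters into one another. ∎

### 3.3 A finite homogeneous presentation

**3.3.1 Theorem.** *There is a finitely presented monoid $M$ with homogeneous relations that has uniformly polynomial growth and satisfies no nontrivial identity.*

*Proof.* The generators are the tape letters, a primed copy of each of them, a letter $o$, and the *heads*. The heads are an idle head $\iota$, waiting heads $\square^L,\square^R$, and heads $q^L,q^R$ for each state $q$.

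A *packet* is a word $U'hV$, where $h$ is a head, $UV$ is a tape with $U,V$ nonempty, and $U'$ is the primed copy of $U$. A *configuration* is a packet with head $\iota$, or two consecutive packets with heads $(q^L,\square^R)$ or $(\square^L,q^R)$. Its value is its tape in the first case, and the value of the machine from state $q$ in the second.

Write $J=e_re_0'$ for the junction of two packets. To *kill* a word $w$ means to impose the relation $w=o^{|w|}$. The relations are as follows.

(a) $ox=xo=oo$ for every generator $x$.

(b) $hx=x'h$ for every head $h$ and every tape letter $x\ne e_0,e_r$, and $q^LJ\,\square^R=\square^LJq^R$ for every state $q$.

(c) For the instruction of $q$, if counter $i$ is in the left group,
$$e'_{i-1}q^Le_i=e'_{i-1}q_0^Le_i.$$
If $j$ is also in the left group, then, for $j=i+1$ or $j=i-1$ respectively,
$$q^Lz_ie_i=q_1^Le_iz_{i+1}\qquad\text{or}\qquad q^Le_{i-1}z_i=q_1^Lz_{i-1}e_{i-1}.$$
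For the right group use $R$ in place of $L$, with the indices reduced by $r$. For a move from counter $r$ to counter $r+1$, or from $r+1$ to $r$, use respectively
$$q^Lz_rJ\,\square^R=q_1^LJ\,\square^Rz_1\qquad\text{or}\qquad q^LJ\,\square^Rz_1=q_1^Lz_rJ\,\square^R.$$

(d) $\iota J\iota=\mathit{start}^LJ\,\square^R$ and $\square^LJ\,\mathit{stop}^Re_1\cdots e_r=\iota\,z_r^{\,r+2}e_r$.

(e) Kill $\mathit{error}^L$ and all words $\mathit{stop}^Rz_i$.

(f) Kill every word of length at most $3$ that is not a factor of a product of packets. Kill every word $hJh_1$, with $h,h_1$ heads, that is not a factor of a product of configurations.

These finitely many relations are homogeneous. Relations (b) move the heads, and relations (c) perform one step of the machine. Since the machine always halts, every product of configurations is equal in $M$ to one idle packet or to a power of $o$.

*There is no identity.* Define the value of a product of configurations as the product of their values in $\Omega$. Suppose that this value is nonzero. Then no relation (a), (e) or (f) applies to the word. A relation (b), (c) or (d), applied in either direction, gives another product of configurations with the same value, because the machine is deterministic. So products with distinct nonzero values are distinct in $M$.

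Let $X,Y$ be idle packets with valid tapes representing $a,b\in\Pi_h$. Then $u_h(X,Y)$ and $v_h(X,Y)$ have distinct nonzero values. Identities whose sides have different lengths fail by homogeneity.

*The growth is uniformly polynomial.* Let $w$ be a word that is not equal to a power of $o$. By the first part of (f), it is a factor of a product of packets. By (b) and the second part of (f),
$$w=\alpha\,C_1\cdots C_m\,\beta, \tag{10}$$
where the $C_i$ are configurations and each of $\alpha,\beta$ is a factor of a product of two packets. Hence every element of $M$ is a power of $o$ or is represented by a factor of a product of five packets. Such a word has $O(1)$ *runs*, that is, maximal powers of one letter.

Choose such representatives for $k$ given elements. Let $Y$ be the set of the lengths of their runs, so that $|Y|=O(k)$. Let $w$ be a product of at most $n$ of these words. Its length takes $n^{O(k)}$ values, which accounts for the powers of $o$.

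Otherwise write $w$ as in (10). Then $m=O(n)$. The length of each run of $w$, and each sum of counters in a configuration $C_i$, is a sum of at most $Cn$ members of $Y$, with repetitions, for a constant $C$. So there are $n^{O(k)}$ possibilities for $\alpha$ and $\beta$, and also for the whole word when $m\le1$.

Let $m\ge2$. Then all $C_i$ have valid values, and $C_1\cdots C_m$ is equal to an idle packet with a valid tape. It remains to count the possibilities for its element $\pi\in\Pi$. By Lemma 3.2.1, $\pi$ is a product of $O(n)$ elements whose codes lie in
$$\bigcup_{y\in Y}\,[\,y-1,\ Cny+1\,].$$
If one of these codes is at most $4Cn$, then so is the code of $\pi$, by (9). This gives $O(n)$ possibilities.

Each code is the square of the preceding one, so each of the intervals contains at most one code larger than $4Cn$. In the remaining case $\pi$ is therefore a nonzero product of $O(n)$ elements from a fixed set of $O(k)$ elements of $\Pi$. Its factors lie in a single $\Pi_h$. Proposition 3.1.2 gives $n^{O(k^2)}$ possibilities.

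Thus any $k$ elements of $M$ have $n^{O(k^2)}$ products of length at most $n$. ∎
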